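\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Zs}{\mathcal{Z}_s}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\geo}{\mathrm{geo}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\title[An elementary Zsigmondy bound for arboreal representations]{An elementary Zsigmondy bound for mod $\p$ reductions of arboreal Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
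Let $\phi$ be a monic, quadratic, non-square and non-isotrivial polynomial over $\OO_{F,D}[t]$, with $\OO_{F,D}$ a localized number ring. Ferraguti and Micheli bounded the squarefree Zsigmondy sets of the reductions of $\phi$ independently of the prime, by means of the ABC theorem and of height bounds on elliptic curves. We give a short proof that uses only derivatives, degrees and divisibility of polynomials. It works over every field of characteristic different from 2, and yields a bound that depends only on the degrees of the coefficients of $\phi$. We then recover their equivariant isomorphism theorem, and prove Jones' conjecture on $x^2+t$ without a computer.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic different from 2 and let $\phi=(x-\gamma)^2-c_1$, with $\gamma,c_1\in k[t]$. When the iterates $\phi^{(n)}$ are separable, their roots form the levels of a binary rooted tree $\T_\infty(\phi)$, in which the parent of $\alpha$ is $\phi(\alpha)$. The action of the absolute Galois group of $k(t)$ on this tree is the \emph{arboreal Galois representation} of $\phi$. Its \emph{geometric part} $G^\geo_\infty(\phi)\subseteq\Aut(\T_\infty(\phi))$ is the inverse limit of the Galois groups $G_n^\geo(\phi)$ of $\phi^{(n)}$ over $\overline k(t)$. Each $G_n^\geo(\phi)$ acts faithfully on the tree $\T_n(\phi)$ truncated at level $n$.

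These groups are governed by the \emph{adjusted post-critical orbit}, which consists of $c_1=-\phi(\gamma)$ and of $c_n\coloneqq\phi^{(n)}(\gamma)$ for $n\geq2$.

\begin{definition}
An irreducible $g\in k[t]$ is a \emph{squarefree primitive prime divisor} of $c_n$ if $c_n\neq0$, the multiplicity of $g$ in $c_n$ is odd, and $g$ divides no non-zero $c_i$ with $i<n$. The indices $n\geq1$ for which there is no such $g$ form the \emph{squarefree Zsigmondy set} $\Zs(\phi)$.
\end{definition}

One calls $\phi$ \emph{isotrivial} if $\gamma+c_1$ is constant. For non-isotrivial $\phi$ we put
\[
h(\phi)\coloneqq\max\{\deg\gamma,\deg c_1\},\qquad
\ell(\phi)\coloneqq\left\lceil\log_2\frac{h(\phi)}{\deg(\gamma+c_1)}\right\rceil\geq0 .
\]
Let $F$ be a number field, $D$ a finite set of its primes that includes those above 2, and $\OO_{F,D}$ the ring of $D$-integers. For $\phi\in\OO_{F,D}[t][x]$ and a prime $\p\notin D$ with residue field $\F_\p$, we write $\phi_\p\in\F_\p[t][x]$ for the reduction of $\phi$.

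The main theorem of Ferraguti and Micheli \cite[Theorem 1.3]{FM} asserts that the sets $\Zs(\phi_\p)$ are bounded by an effective constant $N_\phi$. We prove it in the following stronger form.

\begin{theorem}\label{main}
Let $\phi=(x-\gamma)^2-c_1\in k[t][x]$ be non-isotrivial, with $c_1\neq0$. Then every $n\in\Zs(\phi)$ satisfies
\[
n\leq4\ell(\phi)+15 .
\]
In particular, if such a $\phi$ lies in $\OO_{F,D}[t][x]$, then
\[
N_\phi\coloneqq4\lceil\log_2h(\phi)\rceil+15
\]
bounds $\Zs(\phi)$, and it bounds $\Zs(\phi_\p)$ for every prime $\p$ such that $\phi_\p$ is non-isotrivial and $c_1\not\equiv0\bmod\p$.
\end{theorem}

The overall strategy is due to Hindes \cite{Hindes}, who worked in characteristic zero: one shows that the squarefree part of $c_n$ is too large to consist of non-primitive primes. Both \cite{Hindes} and \cite{FM} get the necessary lower bound from integral points on an elliptic curve. In characteristic $p$, the argument of \cite{FM} applies the ABC theorem in a tower of quadratic extensions of $\overline\F_p(t)$. It needs genus estimates, a second curve for the case in which the first one is singular, and an analysis of $p$-th powers in the tower through a ``dynamical inseparability degree'', on which the bound depends. Other results on primitive divisors in characteristic $p$ \cite{CHT,HJ} rest on diophantine theorems for non-isotrivial curves or sets.

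Our proof of the lower bound stays inside $k[t]$. Write $c_n=dy^2$. Then $u=c_{n-1}-\gamma$ solves the Pell equation $u^2-dy^2=c_1$, and differentiating gives a first order differential equation for $u$, whose coefficients are small if $d$ is small. A congruence along the critical orbit forces the \emph{first few} terms of the orbit to solve the same equation, and this can be ruled out directly. Inseparability matters only when $\gamma,c_1\in k[t^p]$, and there one replaces $t^p$ by $t$.

Taken separately, the ingredients are classical. Differentiating a polynomial Pell equation goes back to Abel \cite{Abel}, and is close to Snyder's proof of the Mason--Stothers theorem \cite{Snyder}. Derivatives were used to find simple divisors in special critical orbits in \cite[Section 5]{DHHJ} and \cite[Section 5.2]{AC}. The congruence is the one behind the rigid divisibility used by Odoni \cite{Odoni} and Stoll \cite{Stoll,Stoll2}. The step about the first terms is an instance of Runge's method \cite{Runge}; compare \cite[Lemma 2.3]{FM}. To our knowledge, the transfer of the differential equation along the orbit is new.

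Next, we derive the two applications given in \cite{FM}.

\begin{definition}
Let $G,G'$ be closed groups of automorphisms of binary rooted trees $\T,\T'$, possibly truncated. We write $(G,\T)\cong_{\mathrm{eq}}(G',\T')$, and speak of an \emph{equivariant isomorphism}, if $\iota G\iota^{-1}=G'$ for some isomorphism of trees $\iota\colon\T\to\T'$.
\end{definition}

For faithful actions, this is \cite[Definition 1.4]{FM}. An inseparable iterate does not give a binary tree, and in that case there is no equivariant isomorphism. We call $\phi$ \emph{geometrically stable} when all its iterates are irreducible over $\overline k(t)$.

\begin{theorem}[{\cite[Theorem 1.5]{FM}}]\label{galois}
Suppose that $\phi\in\OO_{F,D}[t][x]$ is monic, quadratic, non-isotrivial and geometrically stable. Then the set $S_\phi$ of primes $\p$ for which
\[
(G^\geo_\infty(\phi_\p),\T_\infty(\phi_\p))\not\cong_{\mathrm{eq}}(G^\geo_\infty(\phi),\T_\infty(\phi))
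\]
is finite and effectively computable.
\end{theorem}

The last statement was conjectured by Jones \cite[Conjecture 6.7]{Jones1}. Its proof in \cite{FM} ends with a machine computation involving $c_1,\dots,c_{11}$, whereas ours can be checked by hand.

\begin{theorem}[{\cite[Theorem 1.6]{FM}}]\label{jones}
For every field $k$ of characteristic different from $2$, the arboreal representation of $x^2+t$ over $k(t)$ is surjective.
\end{theorem}

Section \ref{sec:bound} contains the whole proof of Theorem \ref{main} and relies on no outside result. Section \ref{sec:reduction} deduces Theorem \ref{galois}, along the same lines as \cite{FM}. Section \ref{sec:jones} proves Theorem \ref{jones}.

\subsection*{Notation and conventions}
For $g\in k[t]$, we denote by $g'$ its derivative, by $\deg g$ its degree (with $\deg0=-\infty$) and by $\ord_\tau g$ its order of vanishing at $\tau\in\overline k$. Statements of \cite{FM} are numbered as in the arXiv version.

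\section{Bounding the squarefree Zsigmondy set}\label{sec:bound}

In this section we prove Theorem \ref{main}. We may take $k$ algebraically closed. Indeed, the roots of an irreducible $g\in k[t]$ all have the same multiplicity, which is $1$ or a power of the odd characteristic, so $\Zs(\phi)$ does not change on passing to $\overline k$.

We move the critical point to the origin by setting
\[
a\coloneqq-\gamma-c_1,\qquad b\coloneqq-\gamma,\qquad c\coloneqq c_1=b-a,\qquad
f(x)\coloneqq\phi(x+\gamma)-\gamma=x^2+a .
\]
Thus $\phi$ corresponds to a pair $(a,b)$, and the hypotheses of the theorem, which we assume throughout, read $\deg a>0$ and $b\neq a$. Fix an integer $\ell\geq0$ such that $H\coloneqq2^\ell\deg a\geq\deg b$. Then $a,b,c$ have degree at most $H$. The polynomials $u_n\coloneqq f^{(n)}(0)$ satisfy, for $n\geq1$,
\[
c_n=\pm(u_n-b),\qquad c_{n+1}=u_n^2-c,\qquad\deg u_n=2^{n-1-\ell}H .
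\]
Applying $f$ repeatedly to $u_{i+1}\equiv u_1\bmod u_i^2$, and then differentiating, we get
\begin{equation}\label{cong}
u_{i+j}\equiv u_j\bmod u_i^2\qquad\text{and}\qquad u'_{i+j}\equiv u'_j\bmod u_i\qquad(i,j\geq1).
\end{equation}

\subsection{The squarefree part of \texorpdfstring{$c_n$}{cn}}
The first lemma produces the differential equation and carries it back along the orbit. Put
\[
W_j\coloneqq2cu_j'-c'u_j .
\]

\begin{lemma}\label{transfer}
Let $n\geq3$ and suppose that $c_n=dy^2\neq0$, with $d,y\in k[t]$. Then $dW_{n-1}^2=r^2c_n$ for some $r\in k[t]$. Moreover, for $1\leq j\leq n-2$,
\[
u_{n-1-j}\quad\text{divides}\quad E_j\coloneqq dW_j^2-r^2c_{j+1}.
\]
\end{lemma}

\begin{proof}
From $c_n=u_{n-1}^2-c$ we get $W_{n-1}=u_{n-1}c_n'-2u_{n-1}'c_n$. As $y$ divides both $c_n$ and $c_n'$, we can write $W_{n-1}=ry$. This gives the first claim, which says that $E_{n-1}=0$. Now
\[
E_j=d(2cu_j'-c'u_j)^2-r^2(u_j^2-c)
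\]
is a polynomial in $u_j,u_j'$ whose coefficients lie in $k[t]$ and do not depend on $j$. Hence \eqref{cong} gives $E_j\equiv E_{n-1}=0\bmod u_{n-1-j}$.
\end{proof}

The second lemma will show that one of the first $E_j$ is non-zero.

\begin{lemma}\label{runge}
If $\deg u_j>2H$, then $c_{j+1}c_{j+2}$ is not a square in $k(t)$.
\end{lemma}

\begin{proof}
Let $w\coloneqq u_j$ and $z\coloneqq w(w^2+a-c/2)$. Since $c_{j+1}c_{j+2}=(w^2-c)((w^2+a)^2-c)$, expanding gives
\[
R\coloneqq z^2-c_{j+1}c_{j+2}=c\bigl((1+a+c/4)w^2+a^2-c\bigr).
\]
Thus $\deg R\leq2H+2\deg w<3\deg w=\deg z$. Also $R\neq0$. Otherwise, as $\deg(a^2-c)<\deg w^2$, we would have $1+a+c/4=0$ and $c=a^2$, whence the constant value $a=-2$.

If $c_{j+1}c_{j+2}=q^2$, then $q\in k[t]$ and $R=(z-q)(z+q)$. The two factors are non-zero and have sum $2z$, so $\deg R\geq\deg z$, a contradiction.
\end{proof}

\begin{proposition}\label{odd}
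Suppose that $(a',b')\neq(0,0)$ and $n\geq\ell+6$. Then $c_n=u_n-b$ has at least $(2^{n-2\ell-6}-18)H$ distinct roots of odd multiplicity.
\end{proposition}

\begin{proof}
We have $\deg c_n=2\deg u_{n-1}$, so $c_n\neq0$. Write $c_n=dy^2$ with $d$ squarefree, and take $r$ and $E_j$ from Lemma \ref{transfer}. Since $\deg W_j\leq H+\deg u_j$ for all $j$, the relation $dW_{n-1}^2=r^2c_n$ gives $\deg r^2\leq\deg d+2H$.

We claim that $E_j\neq0$ for some $1\leq j\leq\ell+4$. Suppose not. If $r\neq0$, then
\[
c_{\ell+4}c_{\ell+5}=(dW_{\ell+3}W_{\ell+4}/r^2)^2,
\]
which contradicts Lemma \ref{runge} because $\deg u_{\ell+3}=4H$. If $r=0$, then $W_1=W_2=0$. The identities $W_2-(a+1)W_1=2caa'$ and $W_1=2ca'-c'a$ then give $a'=c'=0$, so $a'=b'=0$, against the hypothesis.

For this $j$ we have $\deg u_j\leq8H$, hence $\deg W_j\leq9H$ and $\deg c_{j+1}\leq16H$. As $u_{n-1-j}$ divides $E_j\neq0$, we conclude that
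\[
2^{n-2\ell-6}H\leq\deg u_{n-1-j}\leq\deg E_j\leq\deg d+18H.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{main}}
It remains to discard the roots that are not primitive. Case 1 below is the argument of Hindes \cite{Hindes}.

\begin{proof}[Proof of Theorem \ref{main}]
If $a'=b'=0$, then $k$ has odd characteristic $p$ and $\phi$ arises from a polynomial $\widetilde\phi\in k[t][x]$ through the substitution $t\mapsto t^p$. We have $\ell(\widetilde\phi)=\ell(\phi)$. We also have $\Zs(\widetilde\phi)=\Zs(\phi)$, because $\ord_\tau c_n=p\ord_{\tau^p}\widetilde c_n$ and $\tau\mapsto\tau^p$ permutes $k$. Passing to $\widetilde\phi$ lowers $\deg a$, so after finitely many steps we may assume $(a',b')\neq(0,0)$.

Take $\ell=\ell(\phi)$ and $n\geq4\ell+16$. We look for $\tau\in k$ such that $t-\tau$ is a squarefree primitive prime divisor of $c_n$.

\smallskip
\textbf{Case 1: $b$ is not periodic under $f$.} The polynomial
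\[
Q\coloneqq\prod_{\substack{1\leq i\leq n/2\\ c_i\neq0}}c_i\ \prod_{1\leq i\leq n/2}\bigl(f^{(i)}(b)-b\bigr)
\]
is non-zero. Since $\deg c_i\leq2^{i-1}H$ and $\deg(f^{(i)}(b)-b)\leq2^iH$, our choice of $n$ gives
\[
\deg Q<3\cdot2^{n/2}H<(4\cdot2^{n/2}-18)H\leq(2^{n-2\ell-6}-18)H .
\]
By Proposition \ref{odd}, $c_n$ has a root $\tau$ of odd multiplicity with $Q(\tau)\neq0$. Suppose that $\tau$ is also a root of some $c_i\neq0$ with $i<n$. Then $u_i(\tau)=b(\tau)=u_n(\tau)$, so $f^{(n-i)}(b)-b$ vanishes at $\tau$. One of $i$ and $n-i$ is at most $n/2$, so $Q(\tau)=0$, a contradiction.

\smallskip
\textbf{Case 2: $b$ is periodic under $f$.} Let $\beta\in k[t]$ be the predecessor of $b$ in its cycle. Then $\beta^2=c\neq0$ and
\[
c_n=(u_{n-1}-\beta)(u_{n-1}+\beta).
\]
Proposition \ref{odd} applies to the pair $(a,-\beta)$, with the same $\ell$ and $H$. Indeed $\deg\beta\leq H$; we have $-\beta\neq a$, since otherwise $b=u_2$ would have infinite orbit; and $(a',\beta')\neq(0,0)$, since $b=\beta^2+a$. So $u_{n-1}+\beta$ has at least $(2^{n-2\ell-7}-18)H>\deg\beta$ roots of odd multiplicity. Choose one, $\tau$, with $\beta(\tau)\neq0$. Then $u_{n-1}-\beta$ does not vanish at $\tau$, so $\ord_\tau c_n$ is odd.

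If $c_i(\tau)=0$ for some $i<n$, then $u_i(\tau)=b(\tau)$. Hence $u_{n-1}(\tau)=-\beta(\tau)$ lies in the cycle of $b(\tau)$ under $x^2+a(\tau)$, and so does $\beta(\tau)$. This is impossible, because distinct points of a cycle have distinct images.

\smallskip
This proves the first assertion. The second follows by applying it over $F$ and over $\F_\p$, since $\ell(\phi)$ and $\ell(\phi_\p)$ are at most $\lceil\log_2h(\phi)\rceil$.
\end{proof}

\begin{remark}
Case 2 does occur, for instance for $\phi=(x-t)^2-t^2$. There $\phi^{(i)}(0)=0$ for all $i$, so knowing that a prime divides $\phi^{(n-i)}(0)$ says nothing. This situation is not treated separately in \cite[Corollary 2.9]{FM}. It cannot arise when $\phi$ is irreducible.
\end{remark}

\begin{remark}
Linear growth in $\ell(\phi)$ is unavoidable: for $a=t$ and $c=u_m^2-1$ one has $\ell(\phi)=m$ and $c_{m+1}=1$, so $m+1\in\Zs(\phi)$. We have not optimized the constants. If $\deg\gamma\neq\deg c_1$, our bound is $15$ in every characteristic other than 2. The bound of \cite[Remark 2.10]{FM} is $12$ when the dynamical inseparability degree is zero, and grows with that degree.
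\end{remark}

\section{Arboreal representations and reduction modulo primes}\label{sec:reduction}

We now deduce Theorem \ref{galois}, using two standard facts. First, the discriminants $\Delta_n$ of the $\phi^{(n)}$ satisfy $\Delta_0=1$ and
\begin{equation}\label{disc}
\Delta_n=\pm2^{2^n}\Delta_{n-1}^2c_n,
\end{equation}
by the chain rule; see \cite[Lemma 2.6]{Jones2}. Second, by the Bertini--Noether theorem, an absolutely irreducible polynomial in two variables over a number field remains absolutely irreducible modulo all primes outside a finite, effectively computable set; see \cite{Noether} and \cite[Chapter V, \S2]{Schmidt}.

The levels above $N_\phi$ are handled by an argument of Stoll \cite[Lemma 1.6]{Stoll}, which we include.

\begin{lemma}\label{preimage}
Let $N\geq1$. Suppose that $\phi^{(N)}$ is irreducible over $\overline k(t)$ and that $\Zs(\phi)$ is bounded by $N$. Then $\phi$ is geometrically stable, and $G^\geo_\infty(\phi)$ is the full preimage of $G_N^\geo(\phi)$ in $\Aut(\T_\infty(\phi))$.
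\end{lemma}

\begin{proof}
Let $K_n$ be the splitting field of $\phi^{(n)}$ over $\overline k(t)$. Let $n>N$, and assume inductively that $\phi^{(n-1)}$ is irreducible, hence separable. By \eqref{disc}, the polynomials $c_1,\dots,c_{n-1}$ are non-zero, and a squarefree primitive prime divisor of $c_n$ in $\overline k[t]$ does not divide $\Delta_{n-1}$. This prime is unramified in $K_{n-1}$, so $c_n$ is not a square in $K_{n-1}$.

Let $V$ be the set of roots of $\phi^{(n-1)}$. Then $K_n=K_{n-1}(\sqrt{c_1+\alpha}:\alpha\in V)$ and $\prod_{\alpha\in V}(c_1+\alpha)=c_n$. The subsets $I\subseteq V$ for which $\prod_{\alpha\in I}(c_1+\alpha)$ is a square in $K_{n-1}$ form an $\F_2$-vector space, acted on by the 2-group $G^\geo_{n-1}(\phi)$. If this space were non-zero, it would contain a non-zero fixed vector. By transitivity that vector would be $I=V$, which we have just excluded.

Kummer theory now gives $[K_n:K_{n-1}]=2^{|V|}$, which is the order of the kernel of $\Aut(\T_n(\phi))\to\Aut(\T_{n-1}(\phi))$. Thus $G_n^\geo(\phi)$ is the full preimage of $G_{n-1}^\geo(\phi)$. In particular it is transitive on level $n$, so $\phi^{(n)}$ is irreducible and the induction continues.
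\end{proof}

The lower levels are handled by a well-known specialization statement.

\begin{lemma}\label{finite}
Let $\phi\in\OO_{F,D}[t][x]$ be monic and quadratic, with $\phi^{(N)}$ separable. Then the set $\Sigma_N$ of primes $\p$ with $(G_N^\geo(\phi_\p),\T_N(\phi_\p))\not\cong_{\mathrm{eq}}(G_N^\geo(\phi),\T_N(\phi))$ is finite and effectively computable.
\end{lemma}

\begin{proof}
Put $G\coloneqq G_N^\geo(\phi)$. Choose a generator $\theta$ of the splitting field of $\phi^{(N)}$ over $\overline F(t)$ whose monic minimal polynomial $P$ lies in $\overline F[t][X]$. For $\alpha\in\T_N(\phi)$ and $\sigma\in G$, write $\alpha=A_\alpha(\theta)$ and $\sigma\theta=B_\sigma(\theta)$, with $A_\alpha,B_\sigma\in\overline F(t)[X]$. Modulo $P$ we have the finitely many relations
\begin{gather}
\phi^{(i)}(x)\equiv\prod_{\alpha\text{ of level }i}(x-A_\alpha),\qquad\phi(A_\alpha)\equiv A_{\phi(\alpha)},\label{tree}\\
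P(B_\sigma)\equiv0,\qquad A_\alpha(B_\sigma)\equiv A_{\sigma\alpha},\label{action}
\end{gather}
where $i$ and the level of $\alpha$ range from $1$ to $N$. All coefficients lie in $F'(t)$ for some number field $F'\supseteq F$. For $\p$ outside a finite, computable set, these relations can be reduced modulo a prime of $F'$ above $\p$, the discriminant $\Delta_N$ remains non-zero, and $P$ remains irreducible over $\overline\F_\p(t)$ by Bertini--Noether.

Fix such a $\p$, denote reduction by a bar, and let $\eta$ be a root of $\overline P$. By \eqref{tree}, the map $\iota\colon\alpha\mapsto\overline A_\alpha(\eta)$ is an isomorphism $\T_N(\phi)\to\T_N(\phi_\p)$. So $\phi_\p^{(N)}$ splits in $L\coloneqq\overline\F_\p(t,\eta)$, and $|G_N^\geo(\phi_\p)|\leq[L:\overline\F_\p(t)]=|G|$. By \eqref{action}, the assignment $\eta\mapsto\overline B_\sigma(\eta)$ defines an automorphism of $L/\overline\F_\p(t)$ that acts on the tree as $\iota\sigma\iota^{-1}$. Hence $\iota G\iota^{-1}=G_N^\geo(\phi_\p)$, and $\p\notin\Sigma_N$.

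For each of the finitely many other primes, one decides whether it lies in $\Sigma_N$ by computing the finite group $G_N^\geo(\phi_\p)$ and trying all isomorphisms between the two finite trees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
Stability gives $c_1\neq0$, so we can take $N\coloneqq N_\phi$ from Theorem \ref{main}. By Lemma \ref{preimage}, $G^\geo_\infty(\phi)$ is the full preimage of $G_N^\geo(\phi)$. We show that
\[
S_\phi=\Sigma_N\cup\{\p:\phi_\p\text{ is isotrivial}\}.
\]
This suffices, as the last set consists of the primes dividing all coefficients of $\gamma+c_1$ in positive degree.

Let $\p$ lie outside this union. Then $G_N^\geo(\phi_\p)$ is transitive on level $N$, so $\phi_\p^{(N)}$ is irreducible over $\overline\F_\p(t)$ and $c_1\not\equiv0\bmod\p$. By Theorem \ref{main} and Lemma \ref{preimage}, $G^\geo_\infty(\phi_\p)$ is the full preimage of $G_N^\geo(\phi_\p)$. Therefore any extension to the infinite trees of an equivariant isomorphism at level $N$ is again equivariant, and $\p\notin S_\phi$.

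Conversely, equivariant isomorphisms restrict to level $N$, so $\Sigma_N\subseteq S_\phi$. Let $\phi_\p$ be isotrivial; we may assume that its iterates are separable. The reductions of the $u_n$ lie in the finite field $\F_\p$, so $c_m\equiv c_n\bmod\p$ for some $n>m\geq N$. By \eqref{disc}, every element of $G^\geo_\infty(\phi_\p)$ permutes levels $m$ and $n$ with the same sign. On the other hand, $G^\geo_\infty(\phi)$ contains an element that is trivial on level $m$ and a transposition on level $n$. Hence $\p\in S_\phi$.
\end{proof}

\section{Lemma \ref{transfer} at work: the polynomial \texorpdfstring{$x^2+t$}{x2+t}}\label{sec:jones}

For $x^2+t$, the polynomials $E_1$ and $E_2$ are enough to determine the squarefree Zsigmondy set.

\begin{theorem}\label{empty}
Over every field of characteristic different from $2$, the set $\Zs(x^2+t)$ is empty.
\end{theorem}

This implies Theorem \ref{jones}. Indeed, $\phi=x^2+t$ is irreducible over $\overline k(t)$, so Lemma \ref{preimage} with $N=1$ gives $G^\geo_\infty(\phi)=\Aut(\T_\infty(\phi))$.

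\begin{proof}[Proof of Theorem \ref{empty}]
We keep the setting of Section \ref{sec:bound}, where now $a=t$, $c=-t$, $W_j=u_j-2tu_j'$ and $c_n=u_n$ for $n\geq2$. If $u_i$ is the first term of the orbit that vanishes at $\tau$, then \eqref{cong} shows that $\ord_\tau u_n$ equals $\ord_\tau u_i$ when $i\mid n$, and $0$ otherwise. Hence $u_n=\prod_{i\mid n}g_i$ with monic, pairwise coprime $g_i\in k[t]$, and $n\in\Zs(\phi)$ exactly when $g_n$ is a square.

The polynomials $g_1,g_2,g_3,g_5,g_6$ have the odd degrees $1,1,3,15,27$, so they are not squares. Neither is
\[
g_4=u_4/u_2=1+2t^2+3t^3+3t^4+3t^5+t^6.
\]
In fact, up to sign a square root would have the form $1+t^2+\lambda t^3$, and the coefficient of $t^4$ in its square is $1\neq3$.

Suppose that $g_n$ is a square for some $n\geq7$, and write $u_n=dy^2$ with $d$ monic and squarefree. Then $d$ divides $\prod_{i\leq n/2}g_i$, so $\deg d\leq2^{\lfloor n/2\rfloor}-1$. In Lemma \ref{transfer} we have $\deg r^2\leq\deg d$, because $\deg W_{n-1}\leq\deg u_{n-1}$. Thus $E_1=dt^2-r^2(t^2+t)$ satisfies
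\[
\deg E_1\leq2^{\lfloor n/2\rfloor}+1<2^{n-3}=\deg u_{n-2}.
\]
As $u_{n-2}$ divides $E_1$, we get $E_1=0$. Since $d$ is monic and squarefree, this forces $d=t(t+1)$ and $r^2=t^2$. But then
\[
E_2=t^3(t+1)(3t+1)^2-t^2(t^4+2t^3+t^2+t)=t^4(8t^2+13t+6)
\]
has degree $6$, while its divisor $u_{n-3}$ has degree $2^{n-4}\geq8$. This contradiction ends the proof.
\end{proof}

\end{document}
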